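\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The extended Ginzburg--Jiang--Soudry correspondence]
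{A short proof of the extended Ginzburg--Jiang--Soudry correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of B.~Liu. The first finds the largest partition supporting a Fourier coefficient of a residual representation of $Sp_{4mn}(\BA)$. The second extends the Ginzburg--Jiang--Soudry correspondence to $Sp_{4mn}(\BA)$ and $\wt{Sp}_{4mn\pm2n}(\BA)$. The explicit root exchanges are replaced by a deformation of unipotent subgroups, controlled by the equation $y^{2n}=0$. We also remove the irreducibility hypothesis under which the correspondence was shown to be injective.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be any number field, $\BA$ its ring of adeles, and $\psi$ a nontrivial character of $F\backslash\BA$. Automorphic descent (\cite{GRS11}) produces cusp forms from Fourier coefficients of residual representations. By composing two descents, Ginzburg, Jiang and Soudry (\cite{GJS12}) related certain automorphic representations of $Sp_{4n}(\BA)$ and $\wt{Sp}_{2n}(\BA)$. Liu (\cite{L13}) extended their correspondence to higher rank. He also computed the top Fourier coefficients of the residual representations involved, which gave a family of cases of a conjecture of Jiang (\cite{J14}). We reprove both results.

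Write $[H]=H(F)\backslash H(\BA)$. Let $\fg$ be the symplectic Lie algebra under discussion, and put $\langle x,y\rangle=\tr(xy)$. If $U$ is a unipotent $F$-subgroup with Lie algebra $\fu$, and $f\in\fg(F)$ is orthogonal to $[\fu,\fu]$, set
$$
\varphi^{\fu,f}(g)=\int_{[U]}\varphi(ug)\,\psi(-\langle f,\log u\rangle)\,du .
$$
The Fourier coefficients attached to a partition $\ul p$ arise from the $\mathfrak{sl}_2$-triples $(e,h,f)$ in which $f$ has Jordan type $\ul p$, with $\fu$ the sum of the eigenspaces of $h$ of eigenvalue at least $2$ (\cite[Section 2]{JL15}). The maximal partitions that support a nonzero coefficient of $\Pi$ form the set $\mathfrak p^m(\Pi)$.

Fix an irreducible unitary cuspidal representation $\tau$ of $GL_{2n}(\BA)$ such that $L(s,\tau,\wedge^2)$ has a pole at $s=1$ and $L(\frac12,\tau)\ne0$. The Eisenstein series on $Sp_{4mn}(\BA)$ induced from the Speh representation $\Delta(\tau,m)$ has a pole at $s=\frac m2$. Its residues are square-integrable (\cite{JLZ13}) and span a representation $\cE_{\Delta(\tau,m)}$. The first result is \cite[Theorem 1.3]{L13}, a proof of which had been sketched by Ginzburg (\cite{G08}).

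\begin{thm}\label{main1}
$\mathfrak p^m(\cE_{\Delta(\tau,m)})=\{[(2n)^{2m}]\}$.
\end{thm}

Let $G_k$ be $Sp_{2nk}(\BA)$ for even $k$ and $\wt{Sp}_{2nk}(\BA)$ for odd $k$. In the second case all representations are genuine, and inducing data include the Weil factor $\mu_\psi$. For almost all places $v$ we have $\tau_v=\chi_1\times\dots\times\chi_n\times\chi_n^{-1}\times\dots\times\chi_1^{-1}$. Put
$$
I_{k,v}=\operatorname{Ind}_Q\bigl(\chi_1\circ\det\otimes\dots\otimes\chi_n\circ\det\bigr),
$$
where $Q$ is the standard parabolic subgroup with Levi part $GL_k^n$.

A representation of $G_k$ has \emph{type $k$} if, for almost all $v$, it is killed by the annihilator of $I_{k,v}$ in the local Hecke algebra. Since $I_{k,v}$ is admissible, this says that at $v$ it is a subquotient of a direct sum of copies of $I_{k,v}$. For an irreducible representation, it says that the Satake parameters are those of $\Delta(\tau,k)$, together with $1$ if $k$ is even. These are the near equivalence classes studied in \cite{L13}. For $k=2m$ the class is that of $\cE_{\Delta(\tau,m)}$.

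For a representation $\Pi$ on $G_k$, let $\cD\Pi$ be its descent $\cD^{2nk}_{2n,\psi^\alpha}(\Pi)$ to $G_{k-1}$, with $\alpha=(-1)^{k-1}$. It is spanned by the Fourier--Jacobi coefficients $FJ_{\psi^\alpha_{n-1}}$, which are recalled in Section 4. Divide the irreducible cuspidal representations $\sigma$ of type $k$ into two sets,
$$
\cM_k=\{\sigma:\cD\sigma\ne0\},\qquad \cM_k'=\{\sigma:\cD\sigma=0\}.
$$
For such $\sigma$, let $\cE\sigma$ be the representation of $G_{k+2}$ spanned by the residues at $s=\frac{k+1}2$ of the Eisenstein series induced from $\tau|\det|^s\otimes\sigma$.

\begin{thm}\label{main2}
For every $k\ge2$, the descent $\cD$ is a bijection $\cM_k\to\cM'_{k-1}$. Its inverse is $\pi\mapsto\cD\cE\pi$. Moreover, $\cE\pi$ is irreducible.
\end{thm}

The sets $\cN_k\subset\cM_k$ and $\cN_k'\subset\cM_k'$ of \cite{L13} carry one more condition: the partition $\ul p(\sigma)$ of \cite{GRS03} must begin with $(2n)^{k-1}$. This partition is built by taking a nonzero descent of the greatest possible depth, recording the depth, and repeating. For $\sigma\in\cM_k$ the greatest depth is $2n$, by Section 2, and we take $\cD\sigma$ as the first step. Thus
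\begin{equation}\label{part}
\ul p(\sigma)=[(2n)\,\ul p(\cD\sigma)],
\end{equation}
which is the relation used in the proofs of \cite[Theorems 4.5 and 5.2]{L13}. Theorem \ref{main2} now gives the following.

\begin{cor}\label{cor}
For every $k\ge2$, the map $\cD:\cN_k\to\cN'_{k-1}$ is a bijection.
\end{cor}

The cases $k=2m$ and $k=2m+1$ are Theorems 1.4 and 1.5 of \cite{L13}. There $F$ is assumed not to be totally imaginary, and injectivity is conditional on the irreducibility of $\cE\pi$.

\begin{rmk}
One could instead maximize $\ul p(\sigma)$ lexicographically over the character used in the first step. Then \eqref{part} is a priori only the inequality $\ge$. Theorem \ref{main2} is unaffected, so $\cD$ is still injective on $\cN_k$ and its image contains $\cN'_{k-1}$. With that definition we do not prove that the image is no larger.
\end{rmk}

The plan of composing descents comes from \cite{GJS12} and \cite{L13}, and the identity behind it goes back to \cite{GRS99}. Those papers, like \cite{JL16b}, work with explicit sequences of root exchanges. We use the deformation $h+tZ$ of Gomez, Gourevitch and Sahi (\cite{GGS17}). The nonvanishing half of Theorem \ref{main1} follows from their Theorem C, and our proof of it is their argument in its easiest case. For related results on top coefficients, see \cite{LX21} and \cite{GS22}. That the deformation loses no information at a maximal orbit is the subject of \cite{GGS21} and \cite{GGKPS22}.

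Our simplification is to replace maximality of orbits by the matrix equation $y^{2n}=0$. Its lowest term gives the upper bound in Theorem \ref{main1}. Its next term removes every unwanted Fourier coefficient in the deformation. As a result we need none of the following inputs of \cite{L13}: the constant terms of Eisenstein series induced from Speh representations, the bounds of \cite{JL16a}, the anisotropy theorem of \cite{JL15}, the tower property, and Rankin--Selberg integrals. The only result we quote from descent theory is the local formula \eqref{local}.

To prove that $\cE\pi$ is irreducible we bring in a second copy of $\tau$. This device is modelled on an argument of Kang, Kashiwara, Kim and Oh (\cite{KKKO15}). For linear classical groups, M{\oe}glin (\cite{M11}) obtained irreducibility results of this kind by means of Arthur packets, which we do not use.

Theorem \ref{main1} is proved in Section 2. In Section 3 we reduce Theorem \ref{main2} to Theorems \ref{desc} and \ref{res}. These are proved in Sections 4 and 5, independently of each other.

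\section{Proof of Theorem \ref{main1}}

The following lemma is a form of the usual Bruhat-theoretic bound for induced representations (compare \cite{MW87}).

\begin{lem}\label{small}
Let $\Pi$ have type $k$, and suppose that $\varphi^{\fu,f}\ne0$ for some $\varphi\in\Pi$. Then for some place $v$ there is $y\in\fg(F_v)$ with
$$
y^{2n}=0\qquad\text{and}\qquad y-f\perp\fu .
$$
\end{lem}

\begin{proof}
Take a finite place $v$ as in the definition of type. The twisted Jacquet functor for $(U(F_v),f)$ is exact and does not kill $\Pi$, so it does not kill $I_{k,v}$. By \cite[Theorems 6.9 and 6.15]{BZ76}, some $U(F_v)$-orbit in the flag variety of $Q$ then carries a nonzero equivariant distribution. The inducing character and all modulus characters are trivial on unipotent elements. Hence the character defined by $f$ is trivial on the stabilizer of a point of this orbit.

This means that $f\perp\fu\cap\fq$ for some conjugate $\fq$ of the Lie algebra of $Q$. Therefore $f\in\fu^\perp+\fq^\perp$. Finally, $\fq$ is the stabilizer of a flag with $2n$ steps, so every element $y$ of its nilradical $\fq^\perp$ satisfies $y^{2n}=0$.
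\end{proof}

\subsection{The upper bound}
Suppose that $\Pi$ has type $k$ and has a nonzero coefficient attached to $\ul p$, with triple $(e,h,f)$. The element $y$ of Lemma \ref{small} is $f$ plus terms of $h$-weight greater than $-2$. The component of weight $-4n$ of $y^{2n}=0$ is thus $f^{2n}=0$. So all parts of $\ul p$ are at most $2n$, that is, $\ul p\le[(2n)^k]$. This applies with $k=2m$ to each irreducible summand of $\cE_{\Delta(\tau,m)}$.

\subsection{The deformation}\label{deform}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg(F)$. Let $Z\in\fg(F)$ commute with it and be diagonalizable with integer eigenvalues. Write $\fg(i,j)$ for the joint eigenspaces of $(h,Z)$. For $t\ge0$, give $\fg(i,j)$ the \emph{degree} $i+tj$.

Let $\fu_t$ be the part of $\fg$ of degree $\ge1$, and $\fc_t$ the part of degree $>1$. Split the part of degree $1$ as $\fw_t^-\oplus\fw^0\oplus\fw_t^+$ according to the sign of $j$. The algebra $\fu_t$ changes at only finitely many $t$, and for small $\ep>0$
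$$
\fu_{t\pm\ep}=\fc_t\oplus\fw^0\oplus\fw_t^\pm .
$$
For large $t$ it equals $\fu_\infty=\bigoplus_{j>0}\fg(i,j)\oplus\bigoplus_{i\ge1}\fg(i,0)$.

The form $\omega_f(x,y)=\langle f,[x,y]\rangle$ pairs $\fg(i,j)$ only with $\fg(2-i,-j)$. Its kernel is the centralizer $\fg^f$, on which $i\le0$. Put $\fr_t=\fw_t^+\cap\fg^f$. We conclude:
\begin{equation}\label{dual}
\begin{gathered}
\text{the radical of $\omega_f$ on $\fu_t$ is $\fc_t\oplus\fr_t$, and it contains $[\fu_t,\fu_t]$;}\\
\text{$\omega_f$ is nondegenerate on $\fw^0$ and identifies $\fw_t^+/\fr_t$ with $(\fw_t^-)^*$.}
\end{gathered}
\end{equation}

\subsection{The lower bound}
Let $0\ne\varphi\in\cE_{\Delta(\tau,m)}$, and let $P$ be the standard parabolic subgroup with Levi part $GL_{2n}^m$. The form $\varphi$ is an iterated residue of cuspidal Eisenstein series for $P$, and no other standard parabolic subgroup is associate to $P$. So its constant term along $P$ is nonzero and cuspidal (\cite[I.3.4, II.1.7]{MW95}). It therefore has a nonzero Whittaker coefficient (\cite{S74}).

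Take a principal triple $(e,h,f)$ of the Levi part, and let $Z$ be a central element of its Lie algebra that defines $P$. Then $f$ has Jordan type $[(2n)^{2m}]$, and we have just shown that $\varphi^{\fu_\infty,f}\ne0$. All $i$ are even, so $\fw^0=0$, and $\varphi^{\fu_\ep,f}$ is a Fourier coefficient attached to $[(2n)^{2m}]$. It remains to show, for $t>0$, that $\varphi^{\fu_{t+\ep},f}\ne0$ implies $\varphi^{\fu_{t-\ep},f}\ne0$.

The hypothesis gives $\varphi^{\fc_t,f}\ne0$. Expand this function along $\fu_{t-\ep}/\fc_t=\fw_t^-$. We find $\varphi^{\fu_{t-\ep},f+\xi}\ne0$ for some rational $\xi$ of degree $-1$. By \eqref{dual}, there is $x\in\fw_t^+(F)$ with $\omega_f(x,\cdot)=\langle\xi,\cdot\rangle$ on $\fw_t^-$. The rational element $\exp x$ normalizes $\fu_{t-\ep}$ and conjugates the characters given by $f$ and $f+\xi$. Hence $\varphi^{\fu_{t-\ep},f}\ne0$. This proves Theorem \ref{main1}. \qed

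\section{Proof of Theorem \ref{main2}}

In this section and the next, spaces of functions are taken to be closed in the space of smooth functions of uniform moderate growth. An irreducible automorphic representation is identified with its closure. All the integrals that we use are continuous in this topology.

By \cite[Theorem 6.3]{GRS11} (see also \cite{JL16a}), the local Fourier--Jacobi functor satisfies
\begin{equation}\label{local}
FJ_{\psi^\alpha_{n-1}}(I_{k,v})\cong I_{k-1,v},\qquad\alpha=(-1)^{k-1}.
\end{equation}
This functor is exact, and the global coefficient factors through it. So if $\Pi$ has type $k$, then $\cD\Pi$ has type $k-1$.

Write $\tau_s=\tau|\det|^s$. Let $\Pi_r$ be the space of normalized constant terms of $\Pi$, restricted to the Levi subgroup $GL_r\times Sp_{2nk-2r}$. Let $\cC\Pi$ be the space of functions on $G_{k-2}$ obtained from $\Pi_{2n}$ by applying the Whittaker functional on $GL_{2n}$.

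\begin{thm}\label{desc}
Let $\Pi$ have type $k\ge2$.

(1) $\cD\cD\Pi=\cC\Pi$.

(2) For $1\le r\le n(k-1)$ we have $(\cD\Pi)_r=\eta\,|\det|^{1/2}\,\cD(\Pi_r)$. Here $\eta$ is an automorphic character of finite order of a cover of $GL_r(\BA)$. On the right, the same Fourier--Jacobi coefficient is taken in the symplectic variable.
\end{thm}

Part (2) is a case of the constant term formula \cite[Theorem 7.8]{GRS11}. It will come out of the proof of Part (1).

\begin{thm}\label{res}
Let $k\ge1$ and $a=\frac{k+1}2$. Let $\pi\ne0$ be a finite sum of irreducible cuspidal representations of type $k$.

(1) The Eisenstein series induced from $\tau_s\otimes\pi$ has a simple pole at $s=a$, and the space $\cE\pi$ of its residues is square-integrable.

(2) Let $\Pi$ be an irreducible square-integrable representation of $G_{k+2}$ with $\Pi_{2n}=\tau_{-a}\otimes\pi$ and $\Pi_r=0$ for $r\ne2n$. Then $\pi$ is irreducible and $\Pi=\cE\pi$.
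\end{thm}

If $\pi$ is irreducible, Part (2) applies to any irreducible summand of $\cE\pi$. Hence $\cE\pi$ is irreducible. It has type $k+2$, and since $\tau$ is generic, Theorem \ref{desc}(1) gives
\begin{equation}\label{dde}
\cD\cD\cE\pi=\cC\cE\pi=\pi .
\end{equation}

We also need a slight extension of the discreteness of the cuspidal spectrum.

\begin{lem}\label{disc}
Let $X$ be an invariant space with $X_r=0$ for $r\ne2n$. Suppose that $X_{2n}$ is zero or equals $\tau'_{-a}\otimes Y$, with $a>0$, $\tau'$ unitary cuspidal and $Y$ cuspidal. Then $X$ is spanned by irreducible square-integrable representations.
\end{lem}

\begin{proof}
Let $P$ be the maximal parabolic subgroup for $r=2n$. On a Siegel set, $\varphi-\varphi_P$ is rapidly decreasing, uniformly for $\varphi$ in a bounded subset of $X$ (\cite[I.2.12]{MW95}). The same estimate bounds cusp forms on the Levi part. So such a subset is dominated by a multiple of the square-integrable function $1+\delta_P^{1/2}|\det|^{-a}$. Being equicontinuous, it is relatively compact in $L^2$.

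Convolution by a test function maps the unit ball of the $L^2$-closure of $X$ into a bounded subset of $X$. These convolutions are therefore compact operators, and the closure decomposes discretely. Convolving with approximate identities shows that its irreducible summands lie in $X$ and span $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\sigma\in\cM_k$. By Theorem \ref{desc}(2), $\cD\sigma$ is cuspidal. Put $X=\cD\cE\sigma$. Then $\cD X=\sigma$ by \eqref{dde}. By Theorem \ref{desc}(2) again, $X_r=0$ for $r\ne2n$, and
$$
X_{2n}=\tau'_{-k/2}\otimes\cD\sigma\ne0
$$
for a unitary twist $\tau'$ of $\tau$. By Lemma \ref{disc}, $X$ contains an irreducible square-integrable $\Pi$ which is not cuspidal. Since $\Pi$ is generated by one automorphic form, $\Pi_{2n}=\tau'_{-k/2}\otimes\pi$ with $\pi\subset\cD\sigma$ of finite length.

Now $\Pi$ has type $k+1$ and $\pi$ has type $k-1$. So the Satake parameters of $\tau'_{-k/2}$ and its dual are, together, those of $\tau_{-k/2}$ and $\tau_{k/2}$. The local exponents of $\tau$ and $\tau'$ lie in $(-\frac12,\frac12)$, and so $\tau'_v\cong\tau_v$ for almost all $v$. Hence $\tau'=\tau$ by strong multiplicity one (\cite{JS81}).

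By Theorem \ref{res}(2), $\pi$ is irreducible and $\Pi=\cE\pi$. We have $\cD\Pi\subset\cD X=\sigma$, and $\cD\Pi\ne0$ because $\cD\cD\Pi=\pi$. Therefore
$$
\sigma=\cD\cE\pi,\qquad\cD\sigma=\pi,\qquad\cD\pi=\cC\sigma=0 .
$$
So $\cD$ maps $\cM_k$ injectively into $\cM'_{k-1}$, with left inverse $\cD\cE$.

Conversely, let $\pi\in\cM'_{k-1}$. As $\cD\pi=0$, Theorem \ref{desc}(2) shows that $\cD\cE\pi$ is cuspidal. By \eqref{dde} and Lemma \ref{disc}, it contains an irreducible $\sigma$ with $0\ne\cD\sigma\subset\pi$. Then $\sigma\in\cM_k$ and $\cD\sigma=\pi$.
\end{proof}

\section{Proof of Theorem \ref{desc}}

Fix $\Pi$ of type $k$, and write $\fg=\fsp(V)$.

\subsection{Fourier--Jacobi coefficients}
Let $U$ be a unipotent $F$-subgroup and let $f\in\fg(F)$. Assume that the radical of $\omega_f$ on $\fu$ contains $[\fu,\fu]$, and let $W$ be the quotient of $\fu$ by this radical. Then $\exp x\mapsto(\bar x,\langle f,x\rangle)$ is a homomorphism from $U$ to the Heisenberg group of $W$.

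Let $L$ be an $F$-subgroup that normalizes $\fu$ and fixes $f$. Pull back the Weil representation to a representation $\rho$ of $U(\BA)\rtimes L(\BA)$, with theta functional $\theta$. Here and below, $L(\BA)$ is replaced by a finite central cover on which all the representations involved are defined. If $L$ is generated by unipotent elements, we take the cover to be so generated as well.

Put $\delta_\fu(g)=|\det(\operatorname{Ad}g|_\fu)|$. Let $\cF(\fu,f)$ be the span of the functions
$$
\cF_\fu(\varphi,\phi)(g)=\delta_\fu(g)^{-1/2}\int_{[U]}\varphi(ug)\,\overline{\theta(\rho(ug)\phi)}\,du
\qquad(\varphi\in\Pi,\ \phi\in\rho)
$$
on $L(\BA)$. We write $\sim$ for equality of spaces up to an automorphic character of finite order. Such a character is trivial on unipotent elements, so $\sim$ is equality if these generate $L$.

The descent is a special case. Let $V=A\oplus A^\perp$ with $\dim A=2n$, and take a principal triple $(e,h,f)$ in $\fsp(A)$. Let $\fu_0$ be the part of $\fg$ of $h$-weight $\ge1$, and let $L=Sp(A^\perp)$. Then $\cF(\fu_0,f)$ is the $\psi^\alpha$-descent of \cite[Section 3.2]{GRS11}, where the square class $\alpha$ records the rational orbit of $f$. Changing $\alpha$ to $-\alpha$ amounts to negating the form on $A$.

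\begin{lem}\label{unfold}
Let $\fu'\subset\fu$ be an $L$-stable $F$-subspace which is coisotropic, that is, which contains its orthogonal for $\omega_f$ in $\fu$. Then $\cF(\fu,f)\sim\cF(\fu',f)$.
\end{lem}

\begin{proof}
The subspace $\fu'$ contains $[\fu,\fu]$, so it is an ideal. Let $U',\rho',\theta'$ be attached to it. In the mixed model, $\rho$ consists of the Schwartz functions $\phi:U(\BA)\to\rho'$ with $\phi(u'u)=\rho'(u')\phi(u)$. In this model
$$
\theta(\phi)=\sum_{\gamma\in U'(F)\backslash U(F)}\theta'(\phi(\gamma)),\qquad
(\rho(g)\phi)(u)=\eta(g)\,\delta_{\fu/\fu'}(g)^{-1/2}\rho'(g)\phi(g^{-1}ug),
$$
where $\eta$ is a Weil factor. Unfold the sum, factor the integral through $[U']$, and substitute $u\mapsto gug^{-1}$ in the outer variable. This gives
$$
\cF_\fu(\varphi,\phi)=\bar\eta\int_{U'(\BA)\backslash U(\BA)}\cF_{\fu'}(u\cdot\varphi,\phi(u))\,du .
$$
One inclusion follows at once. The other follows by letting $\phi$ concentrate at $u=1$.
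\end{proof}

\subsection{Deformation of Fourier--Jacobi coefficients}
Return to the notation of Section \ref{deform}. Assume that $V=V'\oplus V''$ is an orthogonal sum, that the triple lies in $\fsp(V')$, and that all Jordan blocks of $f$ on $V'$ have size $2n$. Let $L$ be the parabolic subgroup of $Sp(V'')$ defined by $j\ge0$, and $N$ its unipotent radical. Let $\fr=\bigoplus_{t>0}\fr_t$, which is the part of $\fg^f$ with $j>0$.

\begin{prop}\label{slide}
Under these assumptions,
$$
\cF(\fu_\infty,f)\sim\delta_\fr^{-1/2}\,\cF(\fu_0,f)_N ,
$$
where the subscript denotes the constant term along $N$.
\end{prop}

\begin{proof}
By \eqref{dual}, both $\fu_{t+\ep}$ and $\fu_{t-\ep}\oplus\fr_t$ are coisotropic in $\fu_t$. Lemma \ref{unfold} gives
$$
\cF(\fu_\ep,f)\sim\cF(\fu_0,f),\qquad
\cF(\fu_{t+\ep},f)\sim\cF(\fu_{t-\ep}\oplus\fr_t,f)\quad(t>0).
$$
The algebras $\fu_{t-\ep}$ and $\fu_{t-\ep}\oplus\fr_t$ have the same space $W=\fw^0$. So passing $t$ amounts to one further integration, over $[\fr_t]$, and multiplication by $\delta_{\fr_t}^{-1/2}$.

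Let $p$ be the projection onto $V'$. Write $\fr_t=\fr_t'\oplus\fr_t''$, where $\fr_t''=\fr_t\cap\fsp(V'')$ and $\fr_t'$ is defined by $(1-p)r(1-p)=0$. The successive integrations over the $[\fr_t'']$ make up the constant term along $N$. So it suffices to show that the function being integrated over $[\fr_t]$ is constant along $\fr_t'$.

Each Fourier coefficient of that function has an inner integral $\varphi^{\fc_t+\fr_t,\,f+\xi}$, with $\xi$ rational of degree $-1$. Suppose that this is nonzero. We must show that $\xi\perp\fr_t'$. Lemma \ref{small} gives
$$
y=f+x+(\text{terms of degree}>-1),\qquad y^{2n}=0,
$$
where $x$ has degree $-1$ and $x-\xi\perp\fr_t$. The component of degree $1-4n$ of $y^{2n}=0$ is
$$
T(x):=\sum_{i=0}^{2n-1}f^i\,x\,f^{2n-1-i}=0 .
$$

Choose a basis of $V'$ made of strings $w,fw,\dots,f^{2n-1}w$. Let $b\in\operatorname{End}(V)$ send the last vector of each string to the first, and kill the other basis vectors and $V''$. Then $T(b)=p$. If $r\in\fr_t'$, then $r$ and $p$ commute with $f$, so
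$$
r=pr+(1-p)rp=T(b'),\qquad b'=br+(1-p)rb .
$$
Hence $\langle\xi,r\rangle=\tr(x\,T(b'))=\tr(T(x)\,b')=0$.
\end{proof}

\subsection{Proof of Part (2)}
Take $V'=A$ with the triple that defines $\cD$. Let $Y,Y^*\subset V''$ be dual isotropic subspaces of dimension $r$. Let $Z$ be $1$ on $Y$, $-1$ on $Y^*$, and $0$ on their orthogonal complement. Then $\cF(\fu_0,f)$ is the restriction of $\cD\Pi$ to $L$, and $\cF(\fu_\infty,f)=\cD(\Pi_r)$. The space $\fr$ is the sum of the Lie algebra $\fn$ of $N$ and $\ker(f|_A)\otimes Y$. So $\delta_\fr=\delta_\fn|\det|$, and Proposition \ref{slide} is the assertion. \qed

\subsection{Proof of Part (1)}
Write $V=A\oplus B\oplus V_0$. Let the two descents be defined by principal triples $(e_1,h_1,f_1)$ in $\fsp(A)$ and $(e_2,h_2,f_2)$ in $\fsp(B)$. Let $(e,h,f)$ be their sum, and let $\fv$ be the part of $\fg$ of $h$-weight $\ge1$. We claim that
\begin{equation}\label{merge}
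\cD\cD\Pi=\cF(\fv,f)\qquad\text{on }Sp(V_0).
\end{equation}

Use Section \ref{deform} for the triple $(e_1,h_1,f_1)$ and $Z=h_2$. Then $\fn=\bigoplus_{j>0}\fg(0,j)$ is the Lie algebra of the group $N$ over which the second descent integrates. For $0<t<1$ put $\fv_t=\fu_t+\fn$.

The form $\omega_{f_2}$ pairs $\fg(i,j)$ with $\fg(-i,2-j)$, and the degrees of these add up to $2t<2$. So on $\fv_t$ it is supported on $\fg(0,1)$, where it is nondegenerate. The form $\omega_{f_1}$ has $\fn$ in its kernel, and on $\fu_t$ it is described by \eqref{dual}. Hence the space $W$ for $(\fv_t,f)$ is
$$
\fg(0,1)\oplus\fw^0\oplus\fw_t^-\oplus\fw_t^+/\fr_t ,
$$
and the radical contains $\fc_t+[\fn,\fn]\supset[\fv_t,\fv_t]$.

Moreover $\fr_t\subset\fn$. Indeed, a weight vector of $\fg^{f_1}$ with $j>0$ has $i=0$ or $i=1-2n$, and in the second case its degree is negative, since $j\le2n-1$. So both $\fv_{t+\ep}$ and $\fv_{t-\ep}$ are coisotropic in $\fv_t$. By Lemma \ref{unfold}, the space $\cF(\fv_t,f)$ on $Sp(V_0)$ does not depend on $t$.

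For $t$ near $1$ we have $\fv_t=\fv$, because $i+j=1$ occurs only for $(i,j)=(1,0)$ and $(0,1)$. At the other end, Lemma \ref{unfold} shows that the restriction of $\cD\Pi$ to $N\rtimes Sp(V_0)$ is $\cF(\fu_\ep,f_1)$. The group $N$ acts trivially on the corresponding space $W=\fg(1,0)$. Products of theta series for $\fg(1,0)$ and $\fg(0,1)$ span the theta series for their sum. So the second descent turns $\cF(\fu_\ep,f_1)$ into $\cF(\fv_\ep,f)$. This proves \eqref{merge}.

The two descents have opposite signs $\alpha$. So $B$, with its triple, is isomorphic to $A$ with the negated form. The diagonal $Y$ and the antidiagonal $Y^*$ in $V'=A\oplus B$ are then isotropic and stable under $(e,h,f)$. Apply Proposition \ref{slide} to this triple, with $Z$ equal to $1,-1,0$ on $Y,Y^*,V_0$. Now $L=Sp(V_0)$, its unipotent radical is trivial, and $\fu_0=\fv$. The integral for $(\fu_\infty,f)$ is the constant term along the stabilizer of $Y$, followed by the Whittaker integral on $GL(Y)$. Hence $\cF(\fv,f)=\cC\Pi$. \qed

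\section{Proof of Theorem \ref{res}}

In this section all vectors are $K$-finite, and $a=\frac{k+1}2\ge1$. In each group, $P$ is the standard maximal parabolic subgroup with linear factor $GL_{2n}$. We write $\times$ and $\rtimes$ for normalized induction.

Let $\Sigma$ be an irreducible square-integrable representation. For $\Phi\in\tau\rtimes\Sigma$, let $E(s,\Phi)$ be the Eisenstein series and $M(s)\Phi\in\tau_{-s}\rtimes\Sigma$ the intertwining integral. Say that $\Sigma$ has \emph{exponent $a$} if its cuspidal components lie in sums of spaces $\tau_{-a}\times\dots\times\tau_{-a}\rtimes\pi'$, with $\pi'$ cuspidal and zero or more factors $\tau_{-a}$. We use three standard facts.

\smallskip
(a) The intertwining operator $\tau_s\times\tau_{s'}\to\tau_{s'}\times\tau_s$ is holomorphic for $\operatorname{Re}(s-s')=0$ and for $\operatorname{Re}(s-s')>1$. In the second range the local integrals, paired with any vector, converge absolutely, because the exponents of $\tau_v$ lie in $(-\frac12,\frac12)$. The unramified places then contribute a finite nonzero scalar (\cite{JS81}).

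(b) Let $\Sigma$ have exponent $a$. The cuspidal components of $E(s,\Phi)$ are sums of two kinds of terms, obtained from those of $\Phi$ by intertwining operators (\cite[II.1.7]{MW95}, \cite{BL24}). In the first kind, $\tau_s$ is moved to the right past some factors $\tau_{-a}$. In the second kind, it is moved past all of them, changed to $\tau_{-s}$ by the operator $M(s)$ of $\pi'$, and moved back to the left past some of them.

(c) For a large finite set $S$ of places, $M(s)$ acts on vectors unramified outside $S$ as the product of the local operators at $S$ and
$$
\frac{L^S(s,\tau\times\Sigma)\,L^S(2s,\tau,\wedge^2)}{L^S(s+1,\tau\times\Sigma)\,L^S(2s+1,\tau,\wedge^2)} .
$$
On metaplectic groups $\operatorname{Sym}^2$ replaces $\wedge^2$ (\cite{Ga18}). The local operators do not vanish at any $s$, as sections supported in the open cell show. So the order of a pole of $M(s)$ is at least that of this quotient.

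\begin{lem}\label{pole}
Let $\Sigma$ have exponent $a$, and let $b\ge1$ be real.

(1) $E(s,\Phi)$ has at most a simple pole at $b$, and its residue is square-integrable.

(2) If $b\ne a$ or $\Sigma$ is cuspidal, the order of the pole of $M(s)\Phi$ at $b$ is at most that of $E(s,\Phi)$.

(3) The residues at $b=a$ have exponent $a$.
\end{lem}

\begin{proof}
Write $E(s,\Phi)=\sum_{i\ge-d}E_i(s-b)^i$ with $E_{-d}\ne0$. By (a), the terms of the first kind are holomorphic at $b$. So for $i<0$ the cuspidal exponents of $E_i$ are permutations of $(-b,-a,\dots,-a)$. By Langlands' criterion (\cite[I.4.11]{MW95}), these $E_i$ are square-integrable.

The Casimir operator $\Omega$ acts on $E(s,\Phi)$ by a quadratic polynomial $c(s)$. It is even since $\tau$ is self-dual, so $c'(b)\ne0$. We have
$$
(\Omega-c(b))E_{-d}=0,\qquad(\Omega-c(b))E_{1-d}=c'(b)E_{-d}\ne0 .
$$
As $\Omega$ acts semisimply on square-integrable automorphic forms, this forces $d\le1$. This proves (1).

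The cuspidal components of $M(s)\Phi$ are the terms with exponent $(-s,-a,\dots,-a)$. Under the hypothesis of (2), no other term has the same exponent at $s=b$, so their poles cannot cancel.

At $b=a$, each single term has at most a simple pole, by (a) and the cuspidal case of (1) and (2). So no logarithmic factors occur in the residue, and (3) follows.
\end{proof}

\subsection{Proof of Part (1)}
We may assume that $\pi$ is irreducible. Since it has type $k$,
\begin{equation}\label{Lfn}
L^S(s,\tau\times\pi)=L^S(s,\tau)^{\nu}\prod_{j=1}^kL^S(s-a+j,\tau\times\tau),
\end{equation}
where $\nu=1$ for even $k$ and $\nu=0$ for odd $k$. At $s=a$ the factor with $j=1$ has a simple pole. All the other factors of the quotient in (c) are absolutely convergent Euler products there (\cite{JS81}). Now apply Lemma \ref{pole}. \qed

\subsection{Proof of Part (2)}
The representation $\Pi$ has type $k+2$ and exponent $a$. Let $\Phi$ range over $\tau\rtimes\Pi$.

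\smallskip
\emph{Step 1: $E(s,\Phi)$ is holomorphic at $s=a$.} Suppose not. By Lemma \ref{pole}, the residues contain an irreducible square-integrable $\Sigma$ of exponent $a$. It is a quotient of $\tau_a\rtimes\Pi$, so
$$
L^S(s,\tau\times\Sigma)=L^S(s,\tau\times\Pi)\,L^S(s-a,\tau\times\tau)\,L^S(s+a,\tau\times\tau).
$$
By \eqref{Lfn} for type $k+2$, this has a double pole at $s=a+1$. The remaining factors in (c) converge absolutely there. So the operator $M(s)$ of $\Sigma$ has a pole of order at least two at $a+1$. This contradicts Lemma \ref{pole}.

\smallskip
\emph{Step 2.} Let $\Phi_P\in\tau_s\times\tau_{-a}\rtimes\pi$ be the constant term of $\Phi$. Let $R(s)$ be the intertwining operator from this space to $\tau_{-a}\times\tau_s\rtimes\pi$. As $\tau$ is cuspidal, only three Bruhat cells contribute to the constant term of $E(s,\Phi)$ along $P$:
$$
E(s,\Phi)_P=\Phi_s+E'(s,R(s)\Phi_P)+M(s)\Phi .
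$$
Here $E'$ is the Eisenstein series of $\tau_s\rtimes\pi$, formed on the factor $G_{k+2}$ of the Levi part. By Step 1, the residues of the last two terms at $a$ cancel. The residue of the last term lies in $\tau_{-a}\rtimes\Pi$.

Let $J\subset\tau_a\rtimes\pi$ be the submodule spanned by the functions $g\mapsto R(a)\Phi_P(lg)$, for all $\Phi$ and all $l$ in the linear factor of the Levi part. We have shown that the residue map $\tau_a\rtimes\pi\to\cE\pi$ sends $J$ into $\Pi$.

\smallskip
\emph{Step 3: $J=\tau_a\rtimes\pi$.} Let $\Lambda\in\tau_{-a}\rtimes\pi$ be orthogonal to $J$ under the invariant Hermitian pairing. We must show that $\Lambda=0$.

Regard sections as vector-valued functions, so that $\Phi_P$ takes values in $\tau\otimes\tau\otimes\pi$. Let $w\in GL_{4n}$ interchange the two blocks of size $2n$, and put $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Fix $\xi,\xi'\in\tau$ and $\varphi\in\Pi$, and choose $\Phi$ with $\Phi(w)=\xi'\otimes\varphi$. Choose $S$ so that all these data are unramified outside $S$. Let $K_S$ be the maximal compact subgroup of $G_{k+2}$ at $S$. By (a),
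\begin{equation}\label{orth}
\int_{K_S}\int_{M_{2n}(F_S)}\bigl(\Phi_P(w\,u(x)\kappa),\,(\xi\otimes\Lambda(\kappa))^w\bigr)\,dx\,d\kappa=0,
\end{equation}
where the superscript $w$ interchanges the two copies of $\tau$.

The integrand is a continuous integrable density on $M_{2n}(F_S)\times_{K_S\cap P}K_S$. The map $(x,\kappa)\mapsto Pw\,u(x)\kappa$ embeds this space injectively in the compact variety of isotropic $2n$-dimensional subspaces for $G_{k+4}$ over $F_S$. Indeed, if $Y$ is the subspace fixed by $P$, the map parametrizes the isotropic $Y'\subset Y^\perp$ with $Y'\cap Y=0$ as graphs over their images in $Y^\perp/Y$.

Equation \eqref{orth} remains true when $\Phi$ is multiplied by a $K$-finite function on this variety. Such functions are dense among the continuous ones. Hence the integrand vanishes identically. At $x=0$, $\kappa=1$ we obtain
$$
\bigl(\varphi_P(1)_\xi,\ \Lambda(1)_{\xi'}\bigr)=0,
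$$
where $z_\xi\in\pi$ denotes the partial inner product of $z\in\tau\otimes\pi$ with $\xi$. The vectors $\varphi_P(1)_\xi$ span $\pi$, because $\Pi_{2n}=\tau_{-a}\otimes\pi$. So $\Lambda(1)=0$. The same holds for all $K$-translates of $\Lambda$, and therefore $\Lambda=0$.

\smallskip
Steps 2 and 3 give $\cE\pi\subset\Pi$. If $\pi_1$ is an irreducible summand of $\pi$, then $\cE\pi_1\ne0$ by Part (1), so $\Pi=\cE\pi_1$. Comparing constant terms gives $\pi=\pi_1$. This completes the proof of Theorem \ref{res}, and with it that of Theorem \ref{main2}. \qed

\end{document}
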